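\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\jac}{\mathbf{J}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\apmd}{\operatorname{ap\,md}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Morrey's conformality lemma with $\varepsilon=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Morrey's lemma, extended to metric spaces by Fitzi and Wenger, a Sobolev map on a surface can be reparametrized so that its energy exceeds its area by at most $\varepsilon$. We remove the $\varepsilon$. Every $W^{1,2}$ map from a compact orientable surface to a complete metric space, continuous or not, has a strong limit of reparametrizations whose energy equals the area of the original map. The limit is defined on a surface obtained by pinching. We also give a necessary and sufficient condition, in terms of capacities, under which pinching can be avoided.
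\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
In this paper $X$ is a complete metric space and $M$ is a compact, connected, orientable smooth surface, with or without boundary. For $u\in W^{1,2}(M,X)$ and a Riemannian metric $g$ on $M$, the inscribed Riemannian area and the Reshetnyak energy satisfy
$$\Area_{\mu^i}(u)\le E_+^2(u,g).$$
Equality characterizes the infinitesimally isotropic maps \cite{LWa,LWb}, which for Riemannian targets are the weakly conformal ones. Morrey's lemma on $\varepsilon$--conformal mappings \cite{Mor48}, in the form due to Fitzi and Wenger \cite[Theorem 1.2]{FW20}, states that
\begin{equation}\label{eq:FW}
\inf_g E_+^2(u,g)=\Area_{\mu^i}(u).
\end{equation}
We call a sequence of metrics \emph{minimizing} if it realizes this infimum. The infimum need not be attained: the derivative of $u$ may have rank one on a set of positive measure. It is therefore natural to ask whether equality can be reached by a limit of reparametrizations of $u$.

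Exact representation theorems are known under topological hypotheses. Morrey \cite{Mor35} found weakly conformal representations of continuous non-degenerate discs of finite Lebesgue area. Silverman \cite{Sil57} treated metric targets, and Fleming \cite{Fle59} higher topological types. Degenerate continuous surfaces are classically split into cyclic elements \cite{Ces56}. The recent uniformization theorems \cite{Raj17,MW25,NR} parametrize metric spaces of finite area which are homeomorphic to a surface. These results need no Sobolev parametrization to start from, but they do not apply to a general Sobolev map, which may be discontinuous and arbitrarily degenerate. We answer the question for all Sobolev maps.

\subsection{Main results}
A \emph{generalized reparametrization} of $u$ is a strong $W^{1,2}$ limit $v$ of maps $u\circ\varphi_n$. Its domain $\Sigma$ is a disjoint union of at most countably many compact surfaces. The $\varphi_n$ are smooth embeddings into $M$ of finitely many components of $\Sigma$ with small discs removed. We also require that no area is lost and that $v=u\circ\varphi$ almost everywhere with respect to area, where $\varphi=\lim\varphi_n$ is an area preserving bijection up to null sets. See Definition~\ref{def:rep}.

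\begin{thm}\label{thm:A}
Every $u\in W^{1,2}(M,X)$ has a generalized reparametrization $v\colon(\Sigma,g)\to X$ which is infinitesimally isotropic. Thus
$$E_+^2(v,g)=\Area_{\mu^i}(v)=\Area_{\mu^i}(u).$$
Every minimizing sequence $(g_n)$ has a subsequence which produces such a map, with embeddings $\varphi_n$ whose dilatations with respect to $g$ and $g_n$ tend to $1$.
\end{thm}

The total genus of $\Sigma$ is at most that of $M$, and all but finitely many components are spheres or discs. Infinitely many components may be necessary, even for Lipschitz maps $S^2\to\R^3$; see Remark~\ref{rem:ex}.

Our second theorem decides when one can take $\Sigma=M$. A \emph{neck} in $M$ is an embedded annulus, or an embedded strip with two opposite sides on $\partial M$. Its capacity $\capa_u$ is the usual conformal capacity, computed in the possibly degenerate metric induced by $u$; see Definition~\ref{def:neck}.

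\begin{thm}\label{thm:B}
For $u\in W^{1,2}(M,X)$ of positive area, the following are equivalent.
\begin{enumerate}
\item[(i)] There are a metric $g$ on $M$ and diffeomorphisms $\varphi_n$ of $M$ such that $u\circ\varphi_n$ converges, in the sense of Definition~\ref{def:rep}, to a map $v\in W^{1,2}(M,X)$ with $E_+^2(v,g)=\Area_{\mu^i}(u)$.
\item[(ii)] For every $a>0$ there is $c>0$ such that every neck $R$ with $\capa_u(R)<c$ cuts off a disc $\Delta$ with $\Area_{\mu^i}(u|_\Delta)<a$.
\end{enumerate}
\end{thm}

For continuous maps we can also characterize uniform convergence.

\begin{thm}\label{thm:C}
Let $u\in W^{1,2}(M,X)$ be continuous and of positive area. Then (i) holds with $u\circ\varphi_n\to v$ also uniformly if and only if (ii) holds with $\diam u(\Delta)$ in place of $\Area_{\mu^i}(u|_\Delta)$.
\end{thm}

This condition holds if $u$ is constant on no non-trivial continuum. In general it is not determined by the fibres of $u$; see again Remark~\ref{rem:ex}.

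Finally, we apply Theorem~\ref{thm:A} to Plateau's problem. For a Jordan curve $\Gamma\subset X$, let $\Lambda(\Gamma,X)$ be the set of Sobolev maps from the unit disc to $X$ whose trace parametrizes $\Gamma$ weakly monotonically.

\begin{cor}\label{cor:P}
For every $u\in\Lambda(\Gamma,X)$ there is an infinitesimally isotropic $w\in\Lambda(\Gamma,X)$ such that $\Area_\mu(w)\le\Area_\mu(u)$ for every definition of area $\mu$ in the sense of \cite{LWb}.
\end{cor}

So whenever Plateau's problem has a solution, it has an infinitesimally isotropic one. For proper $X$ and quasi-convex $\mu$ this is contained in \cite{LWa}.

The surface in Theorem~\ref{thm:A} is obtained by rescaling, as in the bubbling analysis initiated in \cite{SU81}. In such arguments, loss of energy is usually excluded by an equation, by minimality \cite{SW01} or by curvature bounds \cite{CL}. We use instead that $u$ is fixed, and hence nearly affine on small squares which carry almost all of its area. For Theorem~\ref{thm:B} the minimizing sequence has to be modified. We prove a version of \eqref{eq:FW} which also controls the modulus of a given neck, and combine it with Baire's theorem.

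\section{Preliminaries}

\subsection{Basic notation}
Surfaces are orientable and Riemannian metrics are smooth. We write $D$ for the open unit disc, $|B|$ for the Lebesgue measure of $B\subset\R^2$, and $\hm_g^2$ for Riemannian area. The double of $M$ is $\hat M$, with $\hat M=M$ if $\partial M=\emptyset$.

\subsection{Semi-norms}
If $s$ is a semi-norm, or a difference of semi-norms, on a plane with inner product $h$, let $\|s\|=\|s\|_h$ be the maximum of $|s|$ on the unit circle.

To a semi-norm $s$ we associate a Euclidean semi-norm $q$. If $s$ is degenerate then $q=s$. Otherwise the unit ball of $q$ is the John ellipse of $s$, that is, the unique ellipse of largest area in the unit ball of $s$. It depends continuously on the norm $s$, and $s\le q\le\sqrt2\,s$. The jacobian $\jac(s)$ is the factor by which $q$ distorts area. It is continuous, monotone and $2$--homogeneous. Moreover $\jac(s)\le\|s\|^2$, and $s$ is called \emph{isotropic} if equality holds. See \cite{LWb}.

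\begin{lem}\label{lem:point}
Let $s$ be a semi-norm on $\R^2$, $\xi\in\R^2$ and $t>0$. Then
$$\inf_h\big(\|s\|_h^2+t|\xi|_h^2\big)\le \jac(s)+t\max_{0\le\tau\le t^{-1/2}}\big(2\tau q(\xi)-\tau^2\jac(s)\big),$$
where $h$ ranges over the inner products of determinant $1$.
\end{lem}

\begin{proof}
Suppose $J=\jac(s)>0$ and put $\kappa=\max\{1,\sqrt t\,q(\xi)/J\}$. Multiply the inner product $q^2/J$ by $1/\kappa$ on a line containing $\xi$, and by $\kappa$ on its orthogonal complement. The resulting $h$ satisfies
$$\|s\|_h^2+t|\xi|_h^2\le\kappa J+tq(\xi)^2/(\kappa J).$$
This is the value on the right-hand side for $\tau=q(\xi)/(\kappa J)$. If $J=0$, apply this to $(q^2+\delta|\cdot|^2)^{1/2}$ and let $\delta\to0$.
\end{proof}

\subsection{Conformal maps and limits of surfaces}\label{sec:classical}
Besides the uniformization theorem and Koebe's theorems, we use the following classical facts.

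\smallskip
(F1) Let $h$ be a smooth conformal structure on $\C$ which is standard outside a closed disc $B(w,r)$. There is a unique conformal diffeomorphism $\Psi\colon(\C,h)\to\C$ with $\Psi(z)=z+O(1/z)$ at infinity; see \cite[Theorem 5.2.4]{AIM09}. Koebe's theorem gives $\Psi(B(w,r))\subset B(w,2r)$, so $|\Psi-\id|\le3r$ on $\C$ by the maximum principle.

\smallskip
(F2) Conformal embeddings of a disc into a fixed closed Riemann surface form a normal family if they omit sets of diameter bounded below. For the sphere see \cite[Section II.5]{LV73}; otherwise lift to the universal cover. Limits are constant or injective.

\smallskip
(F3) Let $(M_n,g_n)$ be complete connected surfaces with geodesic boundary and constant curvature in a fixed interval $[-C,0]$. Suppose that the ball of a fixed radius about $p_n\in M_n$ is an embedded disc in the interior. Then a subsequence converges to a complete pointed surface $(N,g_\infty,p)$ of the same kind. This means that there are embeddings $\varphi_n$ of an open exhaustion of $N$ into $M_n$, sending $p$ to $p_n$ and exactly the boundary points to $\partial M_n$, with $\varphi_n^*g_n\to g_\infty$ in $C^\infty_{\rm loc}$. This is the Cheeger--Gromov theorem \cite[Theorem 2.3]{Ham95} applied to the doubles. Indeed, unless the boundaries escape to infinity, the reflections $\iota_n$ subconverge to a reflection $\iota$, and the midpoint of $\varphi_n$ and $\iota_n\circ\varphi_n\circ\iota$ is equivariant.

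\smallskip
(F4) Hyperbolic metrics on $M$ with geodesic boundary subconverge smoothly up to diffeomorphisms if the systole of $\hat M$ is bounded below \cite{Mum71}, \cite[Theorem 3.3]{FW21}. The same holds for flat metrics if $\hat M$ has systole $1$ and bounded area.

\section{Sobolev maps, reparametrizations and capacity}

Sobolev maps are essentially separably valued, so we may assume that $X$ has a dense sequence $(x_i)$. Put $f_i=d(x_i,\cdot)$. A measurable map $u\colon M\to X$ belongs to $W^{1,2}(M,X)$ if all $f_i\circ u$ lie in $W^{1,2}(M)$ and $\sup_i|d(f_i\circ u)|\in L^2$. Its approximate metric derivative exists almost everywhere and is the semi-norm
\begin{equation}\label{eq:sup}
\apmd u_z(\xi)=\sup_i|d(f_i\circ u)_z(\xi)|.
\end{equation}
See \cite[Section 7.1]{HKST15}, \cite[Section 4]{LWa} and \cite[Section 3]{AK00}. The energy and area measures of $u$ are
$$e_{u,g}=\|\apmd u\|^2\,\hm_g^2\qquad\text{and}\qquad\nu_u=\jac(\apmd u)\,\hm_g^2 .$$
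Their masses are $E_+^2(u,g)$ and $\Area_{\mu^i}(u)$. The first depends only on the conformal class of $g$, and the second does not depend on $g$. We have $\nu_u\le e_{u,g}$, and $u$ is \emph{infinitesimally isotropic} if equality holds.

\begin{defn}\label{def:rep}
Let $(\Sigma,g)$ be a disjoint union of at most countably many compact connected Riemannian surfaces $\Sigma^j$. Let $v\colon\Sigma\to X$ be Sobolev on each component and of finite total energy. Let $\Sigma_n$ be obtained from finitely many components by deleting finitely many discs and half-discs. Assume that each component is used for all large $n$ and that the sum of the diameters of the deleted sets tends to $0$. Let $\varphi_n\colon\Sigma_n\to M$ be smooth embeddings with $\varphi_n^{-1}(\partial M)=\Sigma_n\cap\partial\Sigma$.

We say that $u\circ\varphi_n$ converges to $v$, and that $v$ is a generalized reparametrization of $u$, if the following hold.
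\begin{enumerate}
\item[(R1)] $\int_{\Sigma_n\cap\Sigma^j}d(u\circ\varphi_n,v)^2\,d\hm_g^2\to0$ for every $j$, and
$$\int_{\Sigma_n}\|\apmd(u\circ\varphi_n)-\apmd v\|^2\,d\hm_g^2\to0 .$$
\item[(R2)] $\varphi_n$ converges in $\nu_v$--measure to a measure preserving map $\varphi\colon(\Sigma,\nu_v)\to(M,\nu_u)$ which is a bijection between sets of full measure, and $v=u\circ\varphi$ holds $\nu_v$--almost everywhere.
\end{enumerate}
\end{defn}

For $X=\R^N$ and $\Sigma_n=\Sigma=M$, condition (R1) is convergence in the norm of $W^{1,2}$. In general the conditions give $\nu_u(M\setminus\varphi_n(\Sigma_n))\to0$. They therefore imply $\Area_\mu(v)=\Area_\mu(u)$ for every definition of area $\mu$, because the corresponding jacobian is continuous and at most $\jac$.

Let $q_z$ be the Euclidean semi-norm associated with $\apmd u_z$. For a covector $\alpha$ at $z$ set
$$|\alpha|_u=\inf\{L\ge0:|\alpha(\xi)|\le Lq_z(\xi)\text{ for all }\xi\}\in[0,\infty].$$
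A real function $f$ of class $W^{1,2}$ is \emph{$u$--Lipschitz} if $|df|_u\in L^\infty$. For example, linear combinations of the $f_i\circ u$ are $u$--Lipschitz. This notion is close in spirit to the essential pull-back metric of \cite{CS20}.

\begin{defn}\label{def:neck}
A neck is the image $R$ of a smooth embedding $[0,1]\times S\to M$, where $S=\R/\Z$ or $S=[0,1]$. In the second case the preimage of $\partial M$ must be $[0,1]\times\partial S$. The ends of $R$ are the images of $\{0\}\times S$ and $\{1\}\times S$. We set
$$\capa_u(R)=\inf_f\int_R|df|_u^2\,d\nu_u\in[0,\infty],$$
where $f$ ranges over the $u$--Lipschitz functions on $R$ with traces $0$ and $1$ on the two ends. We say that $R$ cuts off a closed disc $\Delta\subset M$ if $\Delta\cap R$ is an end of $R$ and $\Delta$ is bounded by this end, together with an arc of $\partial M$ if $S=[0,1]$.
\end{defn}

The usual capacity with respect to a metric $g$ is denoted by $\capa_g(R)$. It equals $1/L$ when $(R,g)$ is conformally equivalent to $[0,L]\times S$.

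\begin{lem}\label{lem:min}
Let $(g_n)$ be minimizing for $u$. Then $e_{u,g_n}\to\nu_u$ in total variation. If $f$ is $u$--Lipschitz on a domain $\Omega\subset M$, then
$$\int_\Omega|df|_{g_n}^2\,d\hm^2_{g_n}\to\int_\Omega|df|_u^2\,d\nu_u .$$
In particular, $\limsup_n\capa_{g_n}(R)\le\capa_u(R)$ for every neck $R$.
\end{lem}

\begin{proof}
The first claim holds because $e_{u,g_n}\ge\nu_u$. Let $A$ be the set where $s=\apmd u$ is a norm. On $A$, let $h_n$ be the multiple of $g_n$ with the same area form as $q^2$. Then $\|s\|_{h_n}^2\to1$ in $L^1(\nu_u)$, and we may pass to a subsequence which converges almost everywhere on $A$. At a point of convergence, uniqueness of the John ellipse gives $h_n\to q^2$. If $|df|_u\le L$, then $|df|_{h_n}^2\le2L^2\|s\|_{h_n}^2$, so the integrals over $\Omega\cap A$ converge by generalized dominated convergence. The remaining integral is at most $2L^2e_{u,g_n}(M\setminus A)\to0$.
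\end{proof}

The next lemma replaces properness of $X$. Put $\delta_{l,\eta}=(\min_{i\le l}f_i-\eta)_+$.

\begin{lem}\label{lem:cpt}
Let $K$ be a compact Riemannian surface with Lipschitz boundary, and let $u_n\in W^{1,2}(K,X)$ have bounded energies. Suppose that
$$\lim_{l\to\infty}\limsup_{n\to\infty}\|\delta_{l,\eta}\circ u_n\|_{L^2(K)}=0\quad\text{for every }\eta>0.$$
Then a subsequence converges in $L^2(K,X)$.
\end{lem}

\begin{proof}
Each sequence $(f_i\circ u_n)_n$ is bounded in $W^{1,2}(K)$. Along a subsequence all of them converge in $L^2$. This subsequence is Cauchy in $L^2(K,X)$, since
$$d(x,y)\le\max_{i\le l}|f_i(x)-f_i(y)|+2\delta_{l,\eta}(x)+2\eta.\qedhere$$
\end{proof}

\section{Isotropic reparametrizations of arbitrary Sobolev maps}\label{sec:A}

This section contains the proof of Theorem~\ref{thm:A}. Fix $u$ and a minimizing sequence $(g_n)$, and write $\nu=\nu_u$. If $\nu=0$ we take $\Sigma=\emptyset$, so assume $\nu(M)>0$. Fix a set $Z$ of three interior points of $M$. Throughout, $k$ is an integer with $k\ge10$ and $1/k<\nu(M)$.

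\begin{lem}\label{lem:sq}
For each $k$ there is a finite family $\mathcal Q_k$ of disjoint closed quadrilaterals in $M\setminus(\partial M\cup Z)$, of total $\nu$--measure at least $\nu(M)-1/k$, with the following properties. Each $Q\in\mathcal Q_k$ satisfies $\diam Q<1/k$ in a fixed metric, and $0<\nu(Q)<1/k$. Moreover, for each $Q$ there are
\begin{enumerate}
\item[(i)] linear forms $\alpha_1,\dots,\alpha_l$ on $\R^2$, with $l\ge k$, such that $\max_i|\alpha_i|\ge(1-1/k)\sigma$ for a norm $\sigma$ whose John ellipse is $\overline D$;
\item[(ii)] for all large $n$, a conformal diffeomorphism $\psi_n\colon P_n\to(\operatorname{int}Q,g_n)$ with
\begin{equation}\label{eq:sq}
\int_{P_n}\sum_{i\le l}|d(f_i\circ u\circ\psi_n)-\alpha_i|^2\le k^{-3}\nu(Q).
\end{equation}
Here $P_n$ is an open rectangle centred at $0$, of area $\nu(Q)$ and with side ratio at most $2$.
\end{enumerate}
\end{lem}

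\begin{proof}
Let $z\notin\partial M\cup Z$ be a point at which $\sigma=\apmd u_z$ is a norm and \eqref{eq:sup} holds. Assume that $z$ is an $L^2$--Lebesgue point of $\apmd u$ and of all $d(f_i\circ u)$. These conditions hold $\nu$--almost everywhere. Modify a chart of a fixed atlas by an affine map so that $z=0$ and $q_z=|\cdot|$, and let $Q_r=[-r/2,r/2]^2$. By Vitali's covering theorem, it suffices to find arbitrarily small $r$ for which $Q_r$ satisfies (i) and (ii).

Put $\alpha_i=d(f_i\circ u)_z$. Then (i) holds for large $l$ by Dini's theorem. Two of the $\alpha_i$ are independent, so there is a map $F=(F^1,F^2)$ with $dF_z=\id$ whose components are linear combinations of the $f_i\circ u$. Up to additive constants, the maps $F(r\,\cdot)/r$ converge to $\id$ in $W^{1,2}(Q_2)$. By Fubini's theorem and the one-dimensional Sobolev embedding, there is a sequence $r\to0$ along which the trace of $F$ on $\partial Q_r$ is uniformly within $o(r)$ of a translation. The choice of $z$ gives $\nu(Q_r)=r^2+o(r^2)$ and
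\begin{equation}\label{eq:blow}
\int_{Q_r}|dF^j|_u^2\,d\nu=r^2+o(r^2),\qquad\int_{Q_r}|d(f_i\circ u-\alpha_i\circ F)|_u^2\,d\nu=o(r^2),
\end{equation}
because the integrands are bounded and approximately continuous at $z$.

Map a rectangle $P_n$ with sides $a_n,b_n$ and area $\nu(Q_r)$ conformally onto $(Q_r,g_n)$ by $\psi_n$, with corresponding sides matched. Put $G=F\circ\psi_n$. Let $n$ be large, depending on $r$. By Lemma~\ref{lem:min}, conformal invariance and the boundary values of $G$, we have in the Hilbert--Schmidt norm
\begin{align*}
\int_{P_n}|dG-\id|^2&=\int_{P_n}|dG|^2-2\int_{P_n}(\partial_1G^1+\partial_2G^2)+2a_nb_n\\
&\le4r^2-(2-o(1))\,r(a_n+b_n)+o(r^2).
\end{align*}
Since $a_n+b_n\ge2\sqrt{a_nb_n}=2r+o(r)$, the left-hand side is $o(r^2)$ and $a_n/b_n=1+o(1)$. Together with the second estimate in \eqref{eq:blow} and Lemma~\ref{lem:min}, this gives \eqref{eq:sq} for small $r$.
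\end{proof}

Pass to a subsequence such that, for each of the countably many $Q$, the rectangles $P_n=P_n^Q$ converge to an open rectangle $P^Q$. We write $\psi_n^Q$ for $\psi_n$.

The integrand in \eqref{eq:sq} is at most $k^{-2}$ outside a set of measure $\nu(Q)/k$. Outside this set $\apmd(u\circ\psi_n^Q)\ge(1-3/k)\sigma$, because $|\cdot|\le\sqrt2\,\sigma$. Hence
\begin{equation}\label{eq:jac}
\big|\{\jac(\apmd(u\circ\psi_n^Q))<(1-3/k)^2\}\big|\le\nu(Q)/k .
\end{equation}
In particular, for large $n$ the jacobian is at least $0.49$ on a subset of $\frac12P^Q$ of measure $0.15\,\nu(Q)$. Thus
\begin{equation}\label{eq:half}
\nu\big(\psi_n^Q(\tfrac12P^Q)\big)\ge\tfrac1{20}\nu(Q),\qquad
\big|\tfrac12P^Q\setminus(\psi_n^Q)^{-1}(B)\big|\ge\tfrac1{10}\nu(Q)
\end{equation}
for every $B\subset M$ with $\nu(B)\le\nu(Q)/50$.

We now show that no energy is lost on any limit surface which contains the limits of all these rectangles.

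\begin{prop}\label{prop:conv}
Let $(\Sigma,g)$ have at most countably many components $\Sigma^j$, all compact, and let $N^j$ be $\Sigma^j$ minus a finite set. Let $\varphi_n^j$ be embeddings of an open exhaustion of $N^j$ into $M$ which send exactly the boundary points to $\partial M$. Assume:
\begin{enumerate}
\item[(a)] The conformal class of $(\varphi_n^j)^*g_n$ converges to that of $g$ in $C^\infty_{\rm loc}(N^j)$.
\item[(b)] For $j\ne j'$ there is a finite set such that any compact sets $K\subset N^j$ and $K'\subset N^{j'}$ which avoid it have disjoint images for large $n$.
\item[(c)] For each $Q\in\bigcup_k\mathcal Q_k$ there is $j$ such that $(\varphi_n^j)^{-1}\circ\psi_n^Q$ converges in $C^1_{\rm loc}$ to a conformal embedding $\psi^Q\colon P^Q\to N^j$. Every $j$ occurs in this way.
\end{enumerate}
Then there are sets $\Sigma_n$ as in Definition~\ref{def:rep} on which the $\varphi_n^j$ combine to embeddings $\varphi_n$ with dilatations tending to $1$. A subsequence of $u\circ\varphi_n$ converges to an infinitesimally isotropic generalized reparametrization of $u$. If $\Sigma=N^1$, one can take $\Sigma_n=\Sigma$.
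\end{prop}

\begin{proof}
From the first $m$ components delete discs and half-discs of total diameter less than $1/m$ around the punctures and around the points given by (b) for $j,j'\le m$. For large $n$ the maps $\varphi_n^j$ embed the remaining set with dilatation at most $1+1/m$. Letting $m$ increase slowly with $n$ defines $\Sigma_n$ and $\varphi_n$. Write $u_n=u\circ\varphi_n^j$ on the whole domain of $\varphi_n^j$. By Lemma~\ref{lem:min}, every Borel set $B\subset M$ satisfies
\begin{equation}\label{eq:upper}
\limsup_n e_{u_n,g}\big(\Sigma_n\cap\varphi_n^{-1}(B)\big)\le\nu(B).
\end{equation}

\emph{Step 1: the limit map.} Fix $j$ and a quadrilateral $Q$ belonging to it. Let $K\subset N^j$ be a compact connected Lipschitz domain whose interior contains the closure of $\psi^Q(\frac12P^Q)$. For $\eta>0$, the sets $B_l=\{\delta_{l,\eta}\circ u>0\}$ satisfy $\nu(B_l)\to0$. The Dirichlet integral of $\delta_{l,\eta}\circ u_n$ over $K$ is at most $\nu(B_l)+o(1)$. By \eqref{eq:half} and (c), for large $l$ and $n$ this function vanishes on a subset of $K$ whose measure is bounded below. The Poincar\'e inequality now gives the hypothesis of Lemma~\ref{lem:cpt}.

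So a subsequence of $(u_n)$ converges in $L^2_{\rm loc}(N^j,X)$, for all $j$, to a map $v$. Moreover $\mathbf 1_{\Sigma_n}d(f_i\circ u_n)\to d(f_i\circ v)$ weakly in $L^2_{\rm loc}(N^j)$. Weak lower semi-continuity and \eqref{eq:upper} give
$$\int_\Sigma\sup_i|d(f_i\circ v)|^2\,d\hm_g^2\le\nu(M).$$
Points are removable for functions with square integrable gradient. Hence $v$ is Sobolev on each $\Sigma^j$, and $E_+^2(v,g)\le\nu(M)$.

\emph{Step 2: no area is lost.} By (c), $u\circ\psi_n^Q\to v\circ\psi^Q$ in $L^2_{\rm loc}$. Therefore \eqref{eq:sq}, and with it \eqref{eq:jac}, holds for $v\circ\psi^Q$ on $P^Q$. For fixed $k$ the sets $\psi^Q(P^Q)$, $Q\in\mathcal Q_k$, are disjoint, since otherwise two of the $Q$ would meet by (c).

Let $m_k$ be the sum over $Q\in\mathcal Q_k$ of the images under $\psi^Q$ of Lebesgue measure on $P^Q$. Both $m_k$ and $\nu_v$ have mass at most $\nu(M)$. By \eqref{eq:jac} for $v\circ\psi^Q$, they dominate a common measure of mass at least
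$$(1-3/k)^2(1-1/k)(\nu(M)-1/k).$$
Consequently $m_k\to\nu_v$ in total variation and
$$\nu(M)=\nu_v(\Sigma)\le E_+^2(v,g)\le\nu(M).$$
Thus $v$ is infinitesimally isotropic. For $0<\theta<1$, the compact sets $C_k^\theta=\bigcup_{Q\in\mathcal Q_k}\psi^Q(\theta\overline{P^Q})$ satisfy
\begin{equation}\label{eq:cover}
\lim_{k\to\infty}\nu_v(\Sigma\setminus C_k^\theta)=(1-\theta^2)\nu(M).
\end{equation}

\emph{Step 3: proof of (R1).} On $\theta\overline{P^Q}$, the map $u_n\circ\psi^Q$ is the composition of $u\circ\psi_n^Q$ with a map which tends to the identity in $C^1$. Comparing \eqref{eq:sq} for $u\circ\psi_n^Q$ and for $v\circ\psi^Q$, we get for $i\le k$
$$\limsup_n\int_{C_k^\theta}|d(f_i\circ u_n)-d(f_i\circ v)|^2\,d\hm_g^2\le4k^{-3}\nu(M).$$
By \eqref{eq:cover}, $\mathbf 1_{\Sigma_n}d(f_i\circ u_n)\to d(f_i\circ v)$ in $\nu_v$--measure for every $i$. Since $\nu_v=e_{v,g}$, formula \eqref{eq:sup} and dominated convergence show that the positive part of
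$$\|\apmd v\|^2-\mathbf 1_{\Sigma_n}\|\apmd u_n\|^2$$
tends to $0$ in $L^1(\Sigma)$. By \eqref{eq:upper} so does the negative part. It follows that $\mathbf 1_{\Sigma_n}d(f_i\circ u_n)\to d(f_i\circ v)$ in $L^2(\Sigma)$.

Given $\eta>0$, for all large $l$ the inequality of semi-norms $\max_{i\le l}|d(f_i\circ u)|\ge(1-\eta)\apmd u$ holds outside a set of $\nu$--measure less than $\eta$. Then \eqref{eq:upper} yields
$$\limsup_n\int_{\Sigma_n}\big\|\apmd u_n-\max_{i\le l}|d(f_i\circ u_n)|\big\|^2\,d\hm_g^2\le\eta^2\nu(M)+\eta .$$
The corresponding integral for $v$ tends to $0$ as $l\to\infty$. This proves (R1). In particular,
\begin{equation}\label{eq:TV}
\varphi_n^*\nu\to\nu_v\quad\text{and}\quad(\varphi_n)_*(\nu_v|_{\Sigma_n})\to\nu\quad\text{in total variation.}
\end{equation}

\emph{Step 4: proof of (R2).} For large $n$, the set $\psi^Q(\theta\overline{P^Q})$ is mapped into $Q$, which has diameter less than $1/k$. By \eqref{eq:cover}, the sequence $(\varphi_n)$ is Cauchy in $\nu_v$--measure. Its limit $\varphi$ satisfies $\varphi_*\nu_v=\nu$ by \eqref{eq:TV}. By Lusin's theorem, $u$ is continuous on a compact set whose complement has $\nu$--measure less than $\eta$. By \eqref{eq:TV}, both $\varphi_n$ and $\varphi$ take values in this set outside a set of $\nu_v$--measure $2\eta+o(1)$. Hence $u\circ\varphi_n\to u\circ\varphi$ in measure, and $v=u\circ\varphi$ holds $\nu_v$--almost everywhere.

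It remains to prove injectivity. Fix $j$, $\theta$ and $\eta>0$. If $\psi^Q(\theta\overline{P^Q})\subset\Sigma^j$ has diameter at least $\eta$, then the $g$--area of $\psi^Q(P^Q)$ is bounded below in terms of $j,\theta,\eta$. Indeed, if this area is very small, the length--area method gives $t\in(\theta,1)$ such that $\psi^Q(\partial(tP^Q))$ is very short. This curve bounds a very small disc. The set $\psi^Q(tP^Q)$ cannot be this disc, so it is its complement, which has large area.

The number of such $Q\in\mathcal Q_k$ is therefore bounded independently of $k$, and each contributes less than $1/k$ to $m_k$. So for every $\eta>0$ we can choose $\theta$, $k$ and some $Q\in\mathcal Q_k$ such that the sets $\psi^Q(\theta\overline{P^Q})$ have diameter less than $\eta$ and cover $\Sigma$ up to $\nu_v$--measure $\eta$. Up to null sets, $\varphi$ sends these sets into the disjoint sets $Q$. Taking $\eta=2^{-m}$ and applying the Borel--Cantelli lemma shows that $\varphi$ is injective on a Borel set of full measure. The image of this set has full measure because $\varphi_*\nu_v=\nu$.
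\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We construct a surface as in Proposition~\ref{prop:conv}. Let $\bar g_n$ be the complete hyperbolic metric on $M\setminus Z$ which is conformal to $g_n$ and has geodesic boundary. Its area is finite and independent of $n$.

For each $Q$ put $p_n^Q=\psi_n^Q(0)$, and let $r_n^Q$ be the norm of the derivative of $\psi_n^Q$ at $0$ with respect to $\bar g_n$. Lift $\psi_n^Q$ to a univalent map into the universal cover $D$ of the double, sending $0$ to $0$. By the Schwarz lemma, $r_n^Q$ is bounded. By Koebe's theorems, the derivative of $\psi_n^Q$ is comparable to $r_n^Q$ on compact subsets of $P^Q$, and $Q$ contains an embedded ball about $p_n^Q$ of radius comparable to $r_n^Q$. All constants are independent of $n$.

Pass to a subsequence along which each $r_n^Q$ converges and, for any two quadrilaterals $Q,Q'$, the quantity
$$r_n^Q/r_n^{Q'}+r_n^{Q'}/r_n^Q+d_{\bar g_n}(p_n^Q,p_n^{Q'})/r_n^Q$$
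is bounded or tends to infinity. Boundedness is an equivalence relation. Choose a representative $(p_n^j,r_n^j)$ of each class. By (F3) and a diagonal argument, we may assume that the pointed surfaces $(M\setminus Z,(r_n^j)^{-2}\bar g_n,p_n^j)$ converge to non-compact surfaces $N^j$, with embeddings $\varphi_n^j$.

If $r_n^j\to0$, the double of $N^j$ is a flat plane or cylinder. Otherwise it is a rescaled hyperbolic surface of finite area. In both cases $N^j$ is conformally a compact surface $\Sigma^j$ minus a finite set. Choose a metric $g$ on $\Sigma^j$ in this conformal class. Then (a) holds.

If $Q$ is in the class $j$, the derivative bounds show that $(\varphi_n^j)^{-1}\circ\psi_n^Q$ subconverges locally uniformly. These maps are conformal with respect to smoothly converging metrics, so the convergence is smooth. The limit is a conformal local diffeomorphism and a limit of embeddings, hence an embedding. This gives (c).

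For (b), let $j\ne j'$. If $d_{\bar g_n}(p_n^j,p_n^{j'})/\max\{r_n^j,r_n^{j'}\}\to\infty$, the images of compact sets are eventually disjoint. Otherwise, after taking a subsequence and possibly exchanging the indices, $r_n^{j'}/r_n^j\to0$ and $(\varphi_n^j)^{-1}(p_n^{j'})\to w\in N^j$. Then (b) holds with the set $\{w\}$.

Proposition~\ref{prop:conv} now proves the theorem. The bound on the genus holds because $\Sigma_n$ embeds in $M$. A component with $r_n^j\to0$ is a sphere or a disc. Each other component takes up hyperbolic area at least $\pi$ in the limit, so there are only finitely many of those.
\end{proof}

\section{Reparametrizations on the given surface}

We turn to Theorems~\ref{thm:B} and~\ref{thm:C}. The main tool is the following lemma. It shortens a neck of positive $u$--capacity to bounded conformal length, at small cost in energy. Its proof uses the duality between potentials and flows known as Thomson's principle.

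\begin{lem}\label{lem:short}
For every $c>0$ there is $C$ with the following property. Suppose that $E_+^2(u,g)\le\Area_{\mu^i}(u)+t$ with $t>0$. Let $R$ be a neck with $\capa_u(R)\ge c$ such that $(R,g)$ is conformally diffeomorphic to $[0,L]\times S$, with $L\ge4$. Then there is a metric $h$ on $M$, equal to $g$ outside a compact subset of $R'=(1,L-1)\times(S\setminus\partial S)$, such that
$$E_+^2(u,h)\le\Area_{\mu^i}(u)+Ct\qquad\text{and}\qquad\capa_h(R)\ge1/C .$$
\end{lem}

\begin{proof}
We use the flat metric and the coordinates $(x,y)$ on $[0,L]\times S$. For a $1$--form $\alpha\in L^2(R)$ set
$$W(\alpha)=\int_{R'}|\alpha|_u^2\,d\nu_u+\int_{R\setminus R'}|\alpha|^2$$
if $|\alpha|_u\le t^{-1/2}$ almost everywhere on $R'$, and $W(\alpha)=\infty$ otherwise. This functional is convex and lower semi-continuous. We have $|\alpha|^2\le2|\alpha|_u^2\|\apmd u\|^2$ wherever $|\alpha|_u$ is finite, and $e_{u,g}-\nu_u$ has mass at most $t$. Hence
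\begin{equation}\label{eq:coer}
\|\alpha\|_2^2\le2W(\alpha)+2 .
\end{equation}
It follows that the convex functional
$$H(V)=\sup_\alpha\Big(2\int_R\alpha(V)-W(\alpha)\Big)$$
on $L^2$ vector fields is bounded on bounded sets, and thus continuous.

Let $\mathcal V$ be the affine space of fields $V=(1+\zeta_y,-\zeta_x)$, where $\zeta$ is smooth on $R$ and vanishes on $[0,L]\times\partial S$. If $f\in W^{1,2}(R)$ has the constant traces $0$ at $x=0$ and $b$ at $x=L$, then Stokes' theorem gives
\begin{equation}\label{eq:flux}
\int_Rdf(V)=b\quad\text{for all }V\in\mathcal V.
\end{equation}

We claim that $\inf_{\mathcal V}H\le C_0$, where $C_0$ depends only on $c$. By the Hahn--Banach theorem there is a continuous affine function $V\mapsto2\int\alpha(V)-\gamma$ which lies below $H$ and is at least $\inf_{\mathcal V}H$ on $\mathcal V$. The Fenchel--Moreau theorem gives $\gamma\ge W(\alpha)$; in particular $W(\alpha)<\infty$. The affine function is bounded below on $\mathcal V$, hence constant there. So $\int\alpha\wedge d\zeta=0$ for all $\zeta$ as above. The extension of $\alpha$ by zero to $\R\times S$ is therefore closed. It has no period, since it vanishes for $x<0$. Thus $\alpha=df$ with $f$ as in \eqref{eq:flux}, and
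$$\inf_{\mathcal V}H\le2b-W(\alpha).$$

For almost every $x\in(1,2)$ we have
$$\sup_y|f(x,y)|\le\int_{[0,2]\times S}|f_x|+\int_S|f_y(x,y)|\,dy.$$
Hence there is $x_0\in(1,2)$ with $|f|\le3\|\alpha\|_2$ on $\{x_0\}\times S$. Likewise there is $x_1\in(L-2,L-1)$ with $|f-b|\le3\|\alpha\|_2$ on $\{x_1\}\times S$. Suppose $b>6\|\alpha\|_2$. On $[x_0,x_1]\times S$ truncate the function $(f-3\|\alpha\|_2)/(b-6\|\alpha\|_2)$ to $[0,1]$, and extend it by $0$ and $1$ to $R$. The result is admissible for $\capa_u(R)$, so $c(b-6\|\alpha\|_2)^2\le W(\alpha)$. By \eqref{eq:coer}, we obtain in all cases
$$b\le6\sqrt{2W(\alpha)+2}+\sqrt{W(\alpha)/c}.$$
This bounds $2b-W(\alpha)$ in terms of $c$ and proves the claim.

Choose $V\in\mathcal V$ with $H(V)\le C_0+1$. Maximizing pointwise in the definition of $H$ gives
$$H(V)=\int_{R'}\max_{0\le\tau\le t^{-1/2}}\big(2\tau q(V)-\tau^2\jac(\apmd u)\big)+\int_{R\setminus R'}|V|^2 .$$
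Take a dense sequence of inner products of determinant $1$. At each point of $R'$ minimize $\|\apmd u\|_h^2+t|V|_h^2$ over the first $m$ of them. As $m\to\infty$, the integral of the minimum decreases to the integral of the infimum in Lemma~\ref{lem:point}. For large $m$, approximate the resulting finite-valued field, boundedly and almost everywhere, by smooth fields of determinant $1$ which are Euclidean outside a compact subset of $R'$. By dominated convergence and Lemma~\ref{lem:point}, one such field $h$ satisfies
$$\big(e_{u,h}(R')-\nu_u(R')\big)+t\int_R|V|_h^2\le tH(V)+t\le(C_0+2)t .$$
Both terms on the left are non-negative. The bound on the first gives the energy estimate. The bound on the second, together with \eqref{eq:flux} and the Cauchy--Schwarz inequality, gives $\capa_h(R)\ge1/(C_0+2)$. Finally, multiply $h$ by the conformal factor of $g$ and extend it by $g$.
\end{proof}

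For the next three statements, let $\lambda$ be an absolutely continuous probability measure on $M$ with the following property.
\begin{enumerate}
\item[$(*)$] For every $a>0$ there is $c>0$ such that every neck $R$ with $\capa_u(R)<c$ cuts off a disc $\Delta$ with $\lambda(\Delta)<a$.
\end{enumerate}
Let $\mathcal N$ be the set of pairs $(g,m)$, consisting of a metric and a probability measure on $M$, for which there are diffeomorphisms $\varphi_n$ of $M$ with
$$E_+^2(u\circ\varphi_n,g)\to\Area_{\mu^i}(u)\qquad\text{and}\qquad\varphi_n^*\lambda\to m\ \text{ weakly}.$$
We use the $C^\infty$ topology on metrics and the weak topology on measures. A diagonal argument shows that $\mathcal N$ is closed. It is therefore completely metrizable.

Call $x\in M$ \emph{exceptional} if $M$ is a sphere, or if $M$ is a disc and $x\in\partial M$. Let $\mathcal N_0\subset\mathcal N$ be the open set of pairs for which $m$ is not a Dirac mass at an exceptional point.

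\begin{lem}\label{lem:ne}
The set $\mathcal N_0$ is not empty.
\end{lem}

\begin{proof}
Let $M$ be the round sphere or $\overline D$. By \eqref{eq:FW} and uniformization, there are diffeomorphisms $\varphi_n$ such that the energy of $u\circ\varphi_n$ tends to the area of $u$. After composing with M\"obius transformations, we may assume that $\varphi_n^*\lambda$ has its centre of mass at the origin \cite{Her70,Sze54}. Any weak limit gives an element of $\mathcal N_0$.

In all other cases $\mathcal N_0=\mathcal N$, and it suffices to find a minimizing sequence to which (F4) applies. Start with a minimizing sequence $(g_n)$ of curvature $-1$ or $0$ with geodesic boundary.

In the hyperbolic case, fix a small universal $\ell_0>0$. Around each simple closed geodesic of length less than $\ell_0$ in $(\hat M,g_n)$ take the collar whose boundary circles have length $1$. By \cite[Section 4.1]{Bus92}, these collars are disjoint, their number is bounded, and the injectivity radius outside them is bounded below. They are permuted by the reflection. A collar which meets $M$ therefore does so in a neck: the whole collar, a half adjacent to a boundary curve, or a strip. These necks cut off no disc. For small $\ell_0$ they are conformal to $[0,L]\times S$ with $L\ge4$. Choose $\delta\in(0,1)$, independent of $n$ and smaller than the bound on the injectivity radius, such that the $\delta$--neighbourhood $T$ of the complement of the collars avoids the sets $R'$ of Lemma~\ref{lem:short}.

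By $(*)$ we can apply Lemma~\ref{lem:short} to these necks one after another. We obtain a minimizing sequence $(h_n)$ whose doubles agree with $g_n$ on $T$ and for which all collars have bounded modulus. On $(\hat M,h_n)$ consider the sum of two conformal length elements: that of $g_n$ on $T$, and the flat one of circumference $1$ on each collar. Its area is bounded. Every non-contractible loop has length at least $\delta$, because it lies in a collar or else leaves a $\delta$--ball centred outside the collars. By the length--area method, the non-contractible annuli in $(\hat M,h_n)$ have bounded moduli. The collar lemma now bounds from below the systole of the hyperbolic metric conformal to $h_n$. So (F4) applies.

In the flat case, normalize the systole of $\hat M$ to be $1$. We may assume that the area tends to infinity. If $M$ is a torus, or an annulus with long boundary curves, removing a transverse piece of width $1$ leaves a long neck. The preceding argument applies with this neck, or its double, as the only collar. The resulting bound on moduli bounds the area of the normalized flat metric conformal to $h_n$. If $M$ is an annulus with boundary curves of length $1$, apply Lemma~\ref{lem:short} to $R=M$. Then $1/C\le\capa_{h_n}(M)\le1/2$, which again suffices.
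\end{proof}

Next we split an atom of $m$ by an arbitrarily small perturbation. The scale is selected by a concentration function, as in \cite{Lio84}.

\begin{lem}\label{lem:split}
Let $(g,m)\in\mathcal N_0$, $x\in M$ and $0<\eta<\beta<m(\{x\})$. There are arbitrarily small closed neighbourhoods $U$ of $x$ with the following property. Arbitrarily close to $(g,m)$ there are pairs $(g',m')\in\mathcal N_0$, equal to $(g,m)$ outside $U$, such that $m'(U)=m(U)<m(\{x\})+\eta$ and
\begin{equation}\label{eq:split}
m'(\{y\})\le\max\{\beta,\,m(U)-\beta\}.
\end{equation}
Here \eqref{eq:split} holds for all $y\in U$ if $x\notin\partial M$, and for all $y\in U\cap\partial M$ if $x\in\partial M$.
\end{lem}

\begin{proof}
Identify a small neighbourhood $U$ of $x$ conformally with $\overline D$, or with its upper half if $x\in\partial M$, so that $x=0$. We arrange that $m(U)<m(\{x\})+\eta$, and that $m(U)<1$ if $x$ is exceptional. Let $\varphi_n$ be diffeomorphisms belonging to $(g,m)$, and put $u_n=u\circ\varphi_n$ and $\lambda_n=\varphi_n^*\lambda$.

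Consider closed Euclidean discs $B(w,r)$ with $|w|\le1/2$, intersected with $U$. In the boundary case allow only real centres $w$. Among those of $\lambda_n$--measure at least $\beta$, let $B(w_n,r_n)$ have the least radius. Since $m(U\setminus\{x\})<\beta<m(\{x\})$, we have $r_n\to0$ and $w_n\to0$. By absolute continuity, $r_n>0$ and $\lambda_n(B(w_n,r_n))=\beta$, and every allowed disc of radius $r_n$ has measure at most $\beta$.

Fix a small $\rho>0$ and consider the neck
$$R_n=\{z\in U:r_n\le|z-w_n|\le\rho\}.$$
Its inner side has $\lambda_n$--measure $\beta$. It cuts off a disc on its outer side only if $x$ is exceptional, and then this disc has measure at least $1-m(U)-o(1)$. So $(*)$ bounds $\capa_{u_n}(R_n)=\capa_u(\varphi_n(R_n))$ from below. Lemma~\ref{lem:short} gives metrics $h_n$ with
$$E_+^2(u_n,h_n)\to\Area_{\mu^i}(u),\qquad\capa_{h_n}(R_n)\ge1/C .$$
They agree with $g$ near $\partial M$ and, since $e^\pi>20$, outside $\{20r_n<|z-w_n|<\rho/20\}$.

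Extend the conformal structure of $h_n$ to $\C$, by reflection in the boundary case. Let $\Psi_n$ be given by (F1). Then $|\Psi_n-\id|\le3\rho/20$, and in the boundary case $\Psi_n$ commutes with complex conjugation. Take a smooth radial function $\chi$ with $\chi=1$ for $|z|\le1/2$ and $\chi=0$ for $|z|\ge3/4$, and put
$$\Phi_n=\id+\chi\cdot(\Psi_n-\id).$$
By Cauchy's estimates, each derivative of $\Psi_n-\id$ is $O(\rho)$ on $\{|z|\ge1/4\}$, uniformly in $n$. For small $\rho$ the map $\Phi_n$ is thus a proper local diffeomorphism of $\C$, hence a diffeomorphism. It defines a diffeomorphism of $M$ supported in $U$.

Let $g_n'$ be the metric conformal to $(\Phi_n)_*h_n$ with the same area form as $g$. It equals $g$ on $\Psi_n(B(0,1/2))$ and outside $U$. On the remaining set it is determined by the restriction of $\Phi_n$ to $\{|z|\ge1/4\}$. Along a subsequence, therefore, $g_n'\to g'$ smoothly and $(\Phi_n)_*\lambda_n\to m'$ weakly. Since
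$$E_+^2(u_n\circ\Phi_n^{-1},g_n')=E_+^2(u_n,h_n),$$
we have $(g',m')\in\mathcal N$. This pair agrees with $(g,m)$ outside $U$ and tends to $(g,m)$ as $\rho\to0$. In particular, it lies in $\mathcal N_0$ for small $\rho$.

It remains to prove \eqref{eq:split}. The set $\Psi_n(B(w_n,r_n))$ lies in $B(w_n,\rho/10)$. So it has distance at least $3\rho/4$ from the image of the circle $|z-w_n|=\rho$. The ring between them has capacity at least $1/C$. If the inner set has diameter $d_n$, this capacity is at most $2\pi/\log(\rho/(2d_n))$. Hence $d_n$ is bounded below. Consequently the bounded univalent maps $z\mapsto\Psi_n(w_n+r_nz)$, $|z|<20$, subconverge to a univalent map $\Psi$.

Let $y$ be as in the statement. If $y=\Psi(z)$ with $|z|\le1$, then a fixed neighbourhood of $y$ lies in $\Psi_n(B(w_n+r_nz,r_n))$ for large $n$. In the boundary case $z$ is real. So $m'(\{y\})\le\beta$. If $y\notin\Psi(\overline D)$, then $m'(\{y\})\le m(U)-\beta$, because $m'(U\cap\Psi(\overline D))\ge\beta$.
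\end{proof}

\begin{prop}\label{prop:baire}
There is $(g,m)\in\mathcal N$ such that $m$ has no atoms. Suppose in addition that $\nu_u$ is non-zero and bounded by a multiple of $\lambda$. Then, for the diffeomorphisms $\varphi_n$ belonging to $(g,m)$, a subsequence of $u\circ\varphi_n$ converges to an infinitesimally isotropic map on $(M,g)$ in the sense of Definition~\ref{def:rep}.
\end{prop}

\begin{proof}
The function $\omega(g,m)=\max_xm(\{x\})$ is bounded and upper semi-continuous on the non-empty completely metrizable space $\mathcal N_0$. By Baire's theorem it has a point of continuity $(g,m)$. Suppose that $\omega=\omega(g,m)>0$, and put $\beta=\omega/2$ and $\eta=\omega/8$.

Apply Lemma~\ref{lem:split}, with disjoint neighbourhoods, at the finitely many boundary atoms of mass greater than $\beta$. Afterwards all boundary atoms have mass at most $5\omega/8$, and all atoms have mass at most $9\omega/8$. Then apply the lemma, with disjoint neighbourhoods in the interior, at the interior atoms of mass greater than $\beta$. Now all atoms have mass at most $3\omega/4$. The perturbations can be arbitrarily small, which contradicts continuity. So $m$ has no atoms.

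For the second claim, apply Lemma~\ref{lem:sq} to the minimizing sequence $g_n=(\varphi_n)_*g$. Weak limits of $\varphi_n^*\nu_u$ have no atoms. Hence sets whose $\varphi_n^*\nu_u$--measure is bounded below have diameter bounded below. For each $Q$, the conformal embeddings $\varphi_n^{-1}\circ\psi_n^Q$ into $(M,g)$ omit sets of measure $\nu_u(M\setminus Q)>0$. By (F2) they subconverge. By the first inequality in \eqref{eq:half} the limit is not constant, so it is a conformal embedding. After a diagonal argument, Proposition~\ref{prop:conv} applies with $\Sigma=N^1=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If (ii) holds, apply Proposition~\ref{prop:baire} with $\lambda=\nu_u/\nu_u(M)$.

Assume (i). Then $(\varphi_n)_*g$ is minimizing, and $\varphi_n^*\nu_u\to\nu_v$ in total variation. Let $\capa_u(R)<c$. By Lemma~\ref{lem:min}, for large $n$ the neck $\varphi_n^{-1}(R)\subset(M,g)$ is conformally equivalent to $[0,L]\times S$ with $L>1/c$. By the Cauchy--Schwarz inequality, some cross-section $\{x\}\times S$ has length at most $(c\,\hm_g^2(M))^{1/2}$. For small $c$ this simple curve bounds a disc, together with a short boundary arc if it is not closed. The diameter of the disc tends to $0$ with $c$, uniformly in $R$ and $n$. The disc contains one of the two halves of the neck. So $\varphi_n^{-1}(R)$ cuts off a smaller disc $\Delta_n$. If $c$ is small in terms of $a$, then $\nu_v(\Delta_n)<a/2$. Hence $\nu_u(\varphi_n(\Delta_n))<a$ for large $n$, which proves (ii).
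\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Necessity follows from the preceding proof, since uniform convergence gives $\diam u(\varphi_n(\Delta_n))\le\diam v(\Delta_n)+o(1)$.

For sufficiency, fix a metric $g_0$ and let $\lambda$ be the normalization of $e_{u,g_0}$. The derivative of $u$ vanishes almost everywhere on each fibre, so $u_*\lambda$ has no atoms. As $u(M)$ is compact, sets of small diameter have uniformly small $u_*\lambda$--measure. Thus $(*)$ holds. Let $g$, $m$ and $u_n=u\circ\varphi_n$ be given by Proposition~\ref{prop:baire}. It suffices to show that $(u_n)$ is equicontinuous.

If not, there are $a>0$ and, along a subsequence, points $w_n,w_n'\to x$ with $d(u_n(w_n),u_n(w_n'))\ge4a$. The Courant--Lebesgue lemma gives discs or half-discs $B_n\ni w_n,w_n'$ which shrink to $x$ and whose relative boundaries have images of diameter tending to $0$. We may assume that these images converge to a point $y\in X$, that $d(u_n(w_n),y)\ge2a$, and that $\varphi_n(w_n)\to z\in M$.

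Let $\Omega$ be the component of $\{d(u,y)>a\}$ which contains $z$. For large $n$ it contains $\varphi_n(w_n)$ and avoids the relative boundary of $\varphi_n(B_n)$. Hence $\Omega\subset\varphi_n(B_n)$. In particular $\Omega\ne M$, so $u$ is not constant on $\Omega$ and $\lambda(\Omega)>0$. This gives $m(\{x\})\ge\lambda(\Omega)>0$, a contradiction.
\end{proof}

\begin{rmrk}\label{rem:ex}\rm
(1) Let $X\subset\R^3$ be the closure of a straight chain of successively touching round spheres of radii $2^{-i}$. Collapsing parallels gives a Lipschitz map $u\colon S^2\to X$ which covers almost every point once. Let $v$ be an infinitesimally isotropic generalized reparametrization of $u$. The indicator function of one side of a touching point is a pointwise limit of logarithmic cut-off functions $F$ whose Dirichlet integrals tend to $0$. The Dirichlet integral of $F\circ v$ equals that of $F$. By the Poincar\'e inequality, each component of $\Sigma$ is mapped into a single sphere. So $\Sigma$ has infinitely many components.

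(2) In the same way, the map from $S^2$ onto two touching round spheres which collapses the equator violates (i) of Theorem~\ref{thm:B}. The projection of the round sphere onto its metric quotient by the equator has the same fibres, but it is already infinitesimally isotropic.

(3) Suppose that $u$ is continuous and constant on no non-trivial continuum. If $\capa_u(R)$ is small, Lemma~\ref{lem:min} and the length--area method give a cross-section of $R$ with short image. By compactness this cross-section has small diameter in $M$. So $R$ cuts off a small disc, and the condition in Theorem~\ref{thm:C} holds.
\end{rmrk}

\section{Area minimizing discs}

We finish by deducing the application to Plateau's problem.

\begin{proof}[Proof of Corollary~\ref{cor:P}]
By \eqref{eq:FW} and uniformization, there are orientation preserving diffeomorphisms $\phi_n$ of $\overline D$ such that the Euclidean energy of $u\circ\phi_n$ tends to $\Area_{\mu^i}(u)$. After composing with M\"obius transformations, we may assume that they fix three boundary points at which the trace of $u$ takes distinct values. The traces of $u\circ\phi_n$ are then equicontinuous by the Courant--Lebesgue lemma; see \cite[Section 7]{LWa}.

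For large $l$, the function $\delta_{l,\eta}\circ u\circ\phi_n$ has zero trace, and its Dirichlet integral is at most $\nu_u(\{\delta_{l,\eta}\circ u>0\})+o(1)$. By Lemma~\ref{lem:cpt}, a subsequence of $u\circ\phi_n$ converges in $L^2$ to a Sobolev map $w$. The traces converge as well \cite[Theorem 1.12.2]{KS93}, so $w\in\Lambda(\Gamma,X)$.

Apply the construction of Section~\ref{sec:A} to $g_n=(\phi_n)_*g_{\rm Eucl}$, obtaining $v\colon\Sigma\to X$. The maps $\phi_n^{-1}\circ\varphi_n^j$ are bounded and conformal with respect to smoothly converging metrics. They therefore subconverge smoothly on the interior of each $N^j$. The limit $\chi\colon\Sigma\to\overline D$ is defined almost everywhere. On the interior of each $N^j$ it is either constant or a conformal embedding, and in the second case $w\circ\chi=v$ there.

By Lemma~\ref{lem:min} and \eqref{eq:TV}, the energy measures of $u\circ\phi_n$ converge weakly to $\chi_*\nu_v$. Lower semi-continuity gives $e_{w,g_{\rm Eucl}}\le\chi_*\nu_v$. The components on which $\chi$ is constant contribute only atoms to $\chi_*\nu_v$. So $\apmd w=0$ almost everywhere outside the images of the other components. On each of those images $w=v\circ\chi^{-1}$. Hence $w$ is infinitesimally isotropic, and $\Area_\mu(w)\le\Area_\mu(v)=\Area_\mu(u)$ for every definition of area $\mu$.
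\end{proof}

\begin{thebibliography}{99}
\bibitem{AK00} L.~Ambrosio and B.~Kirchheim, \emph{Rectifiable sets in metric and Banach spaces}, Math. Ann. 318 (2000).
\bibitem{AIM09} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.
\bibitem{Bus92} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem{Ces56} L.~Cesari, \emph{Surface area}, Princeton Univ. Press, 1956.
\bibitem{CL} J.~Chen and Y.~Li, \emph{Bubble tree of a class of conformal mappings and applications to Willmore functional}, arXiv:1112.1818.
\bibitem{CS20} P.~Creutz and E.~Soultanis, \emph{Maximal metric surfaces and the Sobolev-to-Lipschitz property}, arXiv:1909.10385.
\bibitem{FW20} M.~Fitzi and S.~Wenger, \emph{Morrey's $\varepsilon$-conformality lemma in metric spaces}, Proc. Amer. Math. Soc. 148 (2020), 4285--4298.
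\bibitem{FW21} M.~Fitzi and S.~Wenger, \emph{Area minimizing surfaces of bounded genus in metric spaces}, J. Reine Angew. Math. 770 (2021); arXiv:1904.02618.
\bibitem{Fle59} W.~H.~Fleming, \emph{Nondegenerate surfaces of finite topological type}, Trans. Amer. Math. Soc. 90 (1959).
\bibitem{Ham95} R.~S.~Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995).
\bibitem{HKST15} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge Univ. Press, 2015.
\bibitem{Her70} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970).
\bibitem{KS93} N.~Korevaar and R.~Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).
\bibitem{LV73} O.~Lehto and K.~I.~Virtanen, \emph{Quasiconformal mappings in the plane}, Springer, 1973.
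\bibitem{Lio84} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{LWa} A.~Lytchak and S.~Wenger, \emph{Area minimizing discs in metric spaces}, Arch. Ration. Mech. Anal. 223 (2017).
\bibitem{LWb} A.~Lytchak and S.~Wenger, \emph{Energy and area minimizers in metric spaces}, Adv. Calc. Var. 10 (2017).
\bibitem{MW25} D.~Meier and S.~Wenger, \emph{Quasiconformal almost parametrizations of metric surfaces}, J. Eur. Math. Soc. 27 (2025), 5133--5154.
\bibitem{Mor35} C.~B.~Morrey, \emph{An analytic characterization of surfaces of finite Lebesgue area. Part I}, Amer. J. Math. 57 (1935).
\bibitem{Mor48} C.~B.~Morrey, \emph{The problem of Plateau on a Riemannian manifold}, Ann. of Math. 49 (1948).
\bibitem{Mum71} D.~Mumford, \emph{A remark on Mahler's compactness theorem}, Proc. Amer. Math. Soc. 28 (1971).
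\bibitem{NR} D.~Ntalampekos and M.~Romney, \emph{Polyhedral approximation and uniformization for non-length surfaces}, arXiv:2206.01128.
\bibitem{Raj17} K.~Rajala, \emph{Uniformization of two-dimensional metric surfaces}, Invent. Math. 207 (2017).
\bibitem{SU81} J.~Sacks and K.~Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981).
\bibitem{SW01} R.~Schoen and J.~Wolfson, \emph{Minimizing area among Lagrangian surfaces: the mapping problem}, J. Differential Geom. 58 (2001).
\bibitem{Sil57} E.~Silverman, \emph{Morrey's representation theorem for surfaces in metric spaces}, Pacific J. Math. 7 (1957), 1677--1690.
\bibitem{Sze54} G.~Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. 3 (1954).
\end{thebibliography}

\end{document}
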